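# Submodules of cyclotomic Cherednik standard modules beyond simple spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffeth described the submodules of a standard module for the rational Cherednik algebra of $G(r,1,n)$ when the Dunkl–Opdam subalgebra has simple spectrum. We extend this to a larger class of standard modules, which includes the polynomial representation at all the remaining parameters with $c_0\neq0$. For separated parameters the submodule lattice is given by an explicit finite poset. In general it can be uncountable, and we determine for which $(n,c_0)$ this occurs. This refutes a conjecture of Griffeth. We also find the exact order of every pole of every non-symmetric Jack polynomial.

## 1. Introduction

We use the conventions of [G1], with $\kappa=1$ and $c=c_0\ne0$. Thus $\mathbb H$ is the rational Cherednik algebra of $G(r,1,n)$ with parameters $c$ and $d_\beta$ ($\beta\in\mathbb Z/r$), $\mathfrak t$ is the Dunkl–Opdam subalgebra, and $M(\lambda)$ is a standard module. The polynomial representation is $P=M((n),\emptyset,\dots,\emptyset)$.

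### 1.1 Previous results

When $\mathfrak t$ has simple spectrum on $M(\lambda)$, submodules correspond to closed subsets of a directed *calibration graph*, and [G1, Theorem 7.5] gives explicit generators of their lattice. For $P$ this hypothesis fails exactly when $c$ is a positive rational number with denominator less than $n$. The following is known without it.

* For $r=1$, the submodules of $P$ form an explicit chain [ES].
* For general $r$, Griffeth [G2] found the socle of $P$ when $c\notin\mathbb Z_{>0}$. He conjectured that an explicit, discretely indexed collection of submodules generates the lattice. For $n=2$, homomorphisms between standard modules are studied in [Gu].
* Composition multiplicities are given by parabolic Kazhdan–Lusztig polynomials, and category $\mathcal O$ is governed by weighted KLR algebras [RSVV, Lo, W1]. These results do not list the submodules.
* The denominators of non-symmetric Jack polynomials are bounded in [KS]. Criteria for the absence of poles in Jack and Macdonald polynomials appear in [FJMM, Du, Ch, CGL]. I know of no previous exact formula for the pole orders.

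### 1.2 New results

Unless stated otherwise, $c=a/e>0$ is in lowest terms, and $\equiv$ means congruence mod $e$. Put $\Lambda=r\mathbb Z+rc\mathbb Z$. Call $\beta\in\mathbb Z/r$ *linked* if $d_0-d_\beta+\beta\in\Lambda$. For linked $\beta$, define $\theta_\beta\in\mathbb Q$ and $\rho_\beta\in\mathbb Z/e$ by
$$\theta_\beta=(d_0-d_\beta)/rc,\qquad d_0-d_\beta+\beta+rc\rho_\beta\in r\mathbb Z .$$

**Hypothesis (∗).** Either $m=0$ and $\lambda'=\lambda$; or $\lambda^0=(m)$, $\lambda^\beta=\emptyset$ for all linked $\beta\neq0$, and $\lambda'$ is $\lambda$ with the row $\lambda^0$ deleted. In both cases $M(\lambda')$ has simple spectrum.

Let $\Gamma'$ be the calibration graph of $M(\lambda')$. The case $m=0$ is the hypothesis of [G1]. The module $P$ always satisfies (∗), with $m=n$ and $\Gamma'$ a point.

Let $I=\{0,\dots,m-1\}$. The *colour* of $i\in I$ is $i$ mod $e$. The group $G$ of colour-preserving permutations of $I$ acts on $\mathbb R^I$ by $(\gamma p)_{\gamma(i)}=p_i$, and on $\mathbb C[\xi]=\mathbb C[\xi_i:i\in I]$ by $\gamma\xi_i=\xi_{\gamma(i)}$. A *chamber* is a component of the complement of the following hyperplanes, where $i\ne j$.

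| type | hyperplane | side $+$ | form $\ell$ |
|---|---|---|---|
| hard | $p_j=p_i-1$, for $j\equiv i+1$ | $p_j>p_i-1$ | $\xi_j-\xi_i$ |
| hard | $p_j=0$, for $j\equiv0$ | $p_j>0$ | $\xi_j$ |
| red | $p_j=\theta_\beta$, for linked $\beta\ne0$ and $j\equiv\rho_\beta$ | $p_j<\theta_\beta$ | $\xi_j$ |
| mirror | $p_i=p_j$, for $i\equiv j$ | | |

For $p$ in a chamber, put
$$Z(p)=\{\gamma\in G:\ \gamma(j)\ne0\text{ if }p_j<0,\quad \gamma(j)\neq\gamma(i)+1\text{ if }p_j<p_i-1\}.$$
Regard $\gamma$ as the point $(\gamma(i))_i\in\mathbb C^I$. Let $I_p$ be the ideal spanned by the top-degree forms of polynomials vanishing on $Z(p)$, and let $A_p=\mathbb C[\xi]/I_p$.

A family of ideals $J_p\supseteq I_p$, one for each chamber, is *admissible* if:

* **(A1)** $J_{\gamma p}=\gamma J_p$ for $\gamma\in G$.
* **(A2)** $J_+\subseteq J_-$ and $\ell J_-\subseteq J_+$ for adjacent chambers on the two sides of a hard or red hyperplane.
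* **(A3)** If the mirror $p_i=p_j$ is a wall of the chamber, then $J_p$ is stable under $\partial_{ij}=(\xi_i-\xi_j)^{-1}(1-(ij))$.

Let $\mathcal J$ be the lattice of admissible families.

**Theorem 1.** *Assume (∗). Every generalized weight space of $M(\lambda)$ is a cyclic $\mathfrak t$-module, isomorphic to one of the rings $A_p$. The submodule lattice of $M(\lambda)$ is isomorphic to the lattice of maps $J:\Gamma'\to\mathcal J$ with $J(v)\subseteq J(v')$ for every edge $v\to v'$. In particular, the submodule lattice of $P$ is $\mathcal J$.*

A linked $\beta\ne0$ is *active* if $\theta_\beta+j>0$ for some $j\in I$ with $j\equiv\rho_\beta$. The parameters are *separated* if $0$ and the active $\theta_\beta$ differ pairwise by more than $m-1$. In that case, number these as $0=\theta_0<\theta_1<\dots<\theta_L$, with colours $\rho_i$.

A *word* is a sequence of positive integers (*parts*) with sum $m$, interspersed with bars numbered $1,\dots,L$ in order. Place an extra bar $L+1$ at the end. Let $n_i$ and $C_i$ be the sums of $N$ and of $\lfloor N/e\rfloor$, respectively, over the parts $N$ to the left of bar $i$. Put
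$$B_0=0,\qquad B_i=\#\{0\le j<n_i: j\equiv\rho_i\}-C_i\quad(1\le i\le L),$$
$$\varphi_{ij}=B_i+C_j\qquad(0\le i\le L,\ \max(i,1)\le j\le L+1).$$
Let $\Pi$ be the set of vectors $(\varphi_{ij})$ arising from words, ordered componentwise.

**Theorem 2.** *For separated parameters, $\mathcal J$ is the lattice of down-sets of $\Pi$. Hence, under (∗), the submodules of $M(\lambda)$ correspond to the subsets of $\Pi\times\Gamma'$ that are closed downwards in $\Pi$ and along edges of $\Gamma'$. The lattice is generated by the sets $\{\varphi_{ij}\le k\}$ together with the generators of [G1, Theorem 7.5] for $\lambda'$.*

The statistics $\varphi_{ii}$ give the analogues of Griffeth's submodules $M_{b,k}$, and $\varphi_{0,L+1}$ gives the analogue of the chain in [ES]. These do not suffice even in type $B_4$. For $r=2$, $m=4$, $c=\frac12$ and $d_0-d_1=5$, the poset has ten elements $(C_1,C_2,B_1)$, with $0\le C_1\le C_2$ and $0\le B_1\le2-C_2$. Neither $\varphi_{11}$ nor $\varphi_{02}$ distinguishes $(1,1,0)$ from $(0,1,1)$.

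**Theorem 3.** *Fix $n$ and any $c\in\mathbb C^\times$.*

*(a) Unless $c$ is a positive rational with denominator $e\le n-2$, the submodule lattice of $P$ is finite and distributive for all $r$ and $d$.*

*(b) If $c$ is such a rational, then for every sufficiently large $r$ there is $d$ for which this lattice maps onto the lattice of all ideals of the coinvariant algebra of $G$. It is then uncountable, so no countable collection of submodules generates it.*

Part (b) refutes the conjecture of [G2]. One example is $G(7,1,3)$ with $c=1$ and $d_0-d_{-k}=k$ for $1\le k\le6$. It also shows that a finite description like Theorem 2 cannot hold for all parameters.

Finally, let $f_\mu=x^\mu+\cdots\in P$ be the non-symmetric Jack polynomial of type $G(r,1,n)$; the classical case is $r=1$. Let $\tau_0<\dots<\tau_{n-1}$ be the numbers $\mu_k+1-\frac{k}{n+1}$ in increasing order, and put $p_j=\tau_j/rc-j$. Draw an arrow $i\to j$ whenever $j\equiv i+1$ and $p_j>p_i-1$, allowing loops when $e=1$. Let $\mathrm{cyc}(p)$ be the largest number of vertex-disjoint directed cycles of length $e$.

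**Theorem 4.** *The largest order of a pole at $c=a/e$ among the coefficients of $f_\mu$ is exactly*
$$\lfloor n/e\rfloor-\mathrm{cyc}(p)+\#\{i<j:\ j\equiv i,\ p_j>p_i\}-\#\{i<j:\ j\equiv i-1,\ p_j>p_i+1\}.$$

There are no poles at other values of $c$, since the spectrum is then simple. So Theorem 4 determines the least common denominator of $f_\mu$. For $r=1$ and $\mu=(3,1,0)$ it gives simple poles at $c=1,\frac32,2$, consistent with the Macdonald denominator listed in [CGL].

**Sources of the methods.** The chamber calculus and Lemma 4.1 follow Webster's weighted KLR algebras [W1, W2]. Deforming generalized weight spaces follows [Ch], and the rings $A_p$ are formed as in [GP]. Splits and merges come from quiver Schur algebras [SW], and the role of carries parallels [Do]. The geometry in §6 is modelled on the Hessenberg varieties of [OY].

## 2. Alcoves and intertwiners

We first restate Theorem 5.1 and Lemma 5.3 of [G1], for an arbitrary $\lambda$.

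Give each box $b$ a real coordinate $\tau_b$. The hyperplanes $\tau_b\in\mathbb Z$ and $\tau_b-\tau_{b'}\in\mathbb Z$ cut out *alcoves*. For an alcove $\tau$, list the boxes as $b_1,\dots,b_n$ by decreasing fractional part of $\tau_b$. Let $\Omega$ be the convex cone on which $\tau$ is positive and increases along rows and columns. The pairs $(\mu,T)$ of [G1] correspond to the alcoves in $\Omega$: here $\mu_k=\lfloor\tau_{b_k}\rfloor$, and $T$ lists the boxes by increasing $\tau_b$.

Let $u_k\in\mathfrak t$ act as $z_k-1+d_0-d_{\beta-1}$ where $t_{\zeta_k}=\zeta^\beta$. Every alcove defines a character $\chi_\tau$ of $\mathfrak t$ by
$$(u_k,t_{\zeta_k})\mapsto\big(\lfloor\tau_b\rfloor+d_0-d_{\beta(b)}-rc\,\mathrm{ct}(b),\ \zeta^{\beta(b)-\lfloor\tau_b\rfloor}\big),\qquad b=b_k. \tag{1}$$
To a crossing from $\tau$ to an adjacent alcove $\tau'$ attach an intertwiner $X$. It is $\sigma_k$ if $b_k$ and $b_{k+1}$ exchange places, and it is $\Phi$ or $\Psi$ if a coordinate increases or decreases through an integer. The results of [G1] read as follows.

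* **(F1)** $\mathfrak t$ is triangular in the basis $x^\mu v_T^\mu$, with diagonal entries $\chi_\tau$ for $\tau\subset\Omega$. When these are distinct, there are eigenvectors $f_\tau$ with leading coefficient $1$.
* **(F2)** $Xf_\tau=0$ if $\tau'\not\subset\Omega$. Otherwise $Xf_\tau$ is a multiple of $f_{\tau'}$, by a scalar depending only on the hyperplane and the direction. This scalar is a nonzero constant unless the origin lies strictly on the side of $\tau'$.
* **(F3)** Crossing $\tau_b=k$ and back multiplies $f_\tau$ by $k-d_{\beta(b)}+d_{\beta(b)-k}-rc\,\mathrm{ct}(b)$. Where $t_{\zeta_k}\neq t_{\zeta_{k+1}}$, we have $\sigma_k=s_k$. Where they are equal, $\sigma_k=s_k+rc/\delta$ and $\sigma_k^2=1-r^2c^2/\delta^2$, with $\delta=u_k-u_{k+1}$.

Now assume (∗). The case $m=0$ of Theorem 1 is [G1, Lemma 7.2], so let $m>0$. Identify the boxes of the row with $I$ by content, and call the other boxes *spectators*. We consider only alcoves whose spectator coordinates lie in the cone for $\lambda'$. Such an alcove determines a vertex of $\Gamma'$, and a chamber through
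$$p_j=\tau_j/rc-j .$$

Let $G$ act on alcoves through $p$. This permutes the $\tau_j$ and shifts them by multiples of $rce=ra$, so it preserves $\chi_\tau$. Moreover $\gamma\tau\subset\Omega$ if and only if $\gamma\in Z(p)$.

Conversely, alcoves with the same character are $G$-conjugate. Indeed, an entry $(u,\zeta^\beta)$ of (1) comes from the row exactly when $u+\beta\in\Lambda$. In that case $u+\beta\in-rcj+r\mathbb Z$ determines the colour of the box $j$. The other entries determine the vertex of $\Gamma'$, by simple spectrum.

Let $R=\mathbb C[[\hbar]]$, and let $\hat M$ be the standard module over $R$ with $c$ replaced by $c+\hbar$. Over $\mathbb C((\hbar))$ its spectrum is simple, so (F1)–(F3) apply there. Since $R$ is complete, $\hat M$ is a direct sum of free modules $\hat M_\tau$ lifting the generalized weight spaces $M_\tau$ of $M(\lambda)$. Projecting the vectors $x^\mu v_T^\mu$ to these summands gives:

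* **(F4)** $\hat M_\tau$ has an $R$-basis that is unitriangular, over $\mathbb C((\hbar))$, with respect to $\{f_{\gamma\tau}:\gamma\in Z(p)\}$.

If $b_k=i\in I$, let $\xi_i$ act on $\hat M_\tau$ as $(\chi_\tau(u_k)-u_k)/r$, with $\chi_\tau$ taken at $\hbar=0$. Then $\xi_if_{\gamma\tau}=\hbar\gamma(i)f_{\gamma\tau}$, and every crossing $X$ commutes with the $\xi_i$.

The *degree* of a function on $Z(p)$ is the least degree of a polynomial restricting to it. The algebra $\mathfrak t$ acts on $\hat M_\tau$ through the ring generated over $R$ by the $\xi_i$, namely
$$\hat A_p=\Big\{\sum_k\hbar^kg_k:\ g_k:Z(p)\to\mathbb C,\ \deg g_k\le k\Big\}.$$
This ring is local or zero, and $\hat A_p/\hbar\hat A_p=A_p$.

Put $D=\#\{i<j:i\equiv j\}$. Every $G$-alternating polynomial is divisible by a product of Vandermonde determinants of total degree $D$. Hence
$$\sum_{\gamma\in G}\mathrm{sgn}(\gamma)g(\gamma)=0\quad\text{if }\deg g<D. \tag{2}$$

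Let $\hat\ell=\xi_j-\xi_i-\hbar$ for a hard hyperplane $p_j=p_i-1$, and $\hat\ell=\ell$ for the other hard and red hyperplanes.

**Lemma 2.1.** *Except at mirrors, $X$ maps $\hat M_\tau$ to $\hat M_{\tau'}$. Moreover:*

1. *At a hard or red hyperplane, the round trip is $\hat\ell$ times a unit of $\hat A_p$. At a red one, the crossing from $+$ to $-$ is bijective.*
2. *At a mirror $p_i=p_j$, we have $\delta=\pm r(\xi_i-\xi_j)$, and $\sigma_k\delta$ is an automorphism of $\hat M_\tau=\hat M_{\tau'}$.*
3. *At a hyperplane involving only spectators, $X$ is bijective in at least one direction. Modulo $\hbar$, it is bijective along an edge of $\Gamma'$ and zero otherwise.*
4. *At every other hyperplane, the round trip is a unit.*

*Proof.* We use (F3), evaluating $p$ on the hyperplane.

At $\tau_j=k$, the round trip acts on every $f_{\gamma\tau}$ as $rc\,p_j-(d_0-d_{-k})-r\xi_j$. This is a non-unit exactly when $\beta=-k$ is linked, $j\equiv\rho_\beta$ and $p_j=\theta_\beta$. The case $\beta=0$ is the hard hyperplane $p_j=0$.

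At $\tau_i-\tau_j=k$, the round trip is $1$ unless $r\mid k$. If $r\mid k$, then $\pm\delta=rc(p_i-p_j)-r(\xi_i-\xi_j)$. Since $k=rc(p_i-p_j+i-j)$, the exceptional values $p_i-p_j\in\{0,\pm1\}$ give exactly the mirrors and the remaining hard hyperplanes. At a mirror, $\sigma_k\delta=s_k\delta+r(c+\hbar)$ preserves $\hat M_\tau$, and its square $r^2(c+\hbar)^2-\delta^2$ is a unit.

For a row box and a spectator with equal $t_\zeta$-eigenvalues, $\delta\notin\Lambda$ modulo $\hbar$. So the round trip is a unit.

At a spectator hyperplane, $\delta$ is a unit whenever it occurs, by simple spectrum of $M(\lambda')$. The scalar in (F2) is the same for all $\gamma$ and equals the scalar for $\lambda'$. In one direction it is a nonzero constant.

Finally, by (F4), a map of these lattices sending the $f$'s bijectively to unit multiples of the $f$'s has unit determinant. This gives the bijectivity in (1) and (3). ∎

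## 3. Proof of Theorem 1

**Proposition 3.1.** *Each $\hat M_\tau$ is free of rank one over $\hat A_p$. Crossing a hard hyperplane from $+$ to $-$ is surjective.*

*Proof.* **Transport.** Modify $X$ to an operator $T$ as follows.

* At a mirror, put $T=\sigma_k\delta$.
* At a red or spectator hyperplane where $X$ is bijective in only one direction, use that map and its inverse.
* Elsewhere, put $T=X$.

Then $T$ commutes with the $\xi_i$, and it is bijective except at hard hyperplanes.

Let $T_{\tau\to\tau'}$ be the composite along a minimal gallery. It does not depend on the gallery. Indeed, it kills $f_{\gamma\tau}$ if $\gamma\tau'\not\subset\Omega$. Otherwise the translated gallery stays in $\Omega$ by convexity, and (F2) gives a product of scalars indexed by the separating hyperplanes. Also $T_{\gamma\tau\to\gamma\tau'}$ and $T_{\tau\to\tau'}$ are the same operator.

Call an alcove *central* if it is on the $+$ side of all hard hyperplanes. Central alcoves fill a convex set, which contains the points with $p\in(0,1)^I$. Put
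$$Q_\tau=T_{\tau^0\to\tau}\hat M_{\tau^0},\qquad\tau^0\text{ central}.$$
For adjacent central alcoves, the two transports to $\tau$ differ by an isomorphism. So $Q_\tau$ is independent of $\tau^0$, and $Q_{\gamma\tau}=Q_\tau$.

**The sum $Q$ of the $Q_\tau$ is a submodule.** Let $\tau,\tau'$ be adjacent, with $\tau^0$ on the side of $\tau$. Then $TQ_\tau=Q_{\tau'}$. Also $TQ_{\tau'}\subseteq Q_\tau$, because round trips lie in $\hat A_p$. By Lemma 2.1, $Q$ is therefore stable under $\mathfrak t$, $\Phi$ and $\Psi$, and $s_kQ_\tau\subseteq Q$ whenever the corresponding wall of $\tau$ is not a mirror.

Suppose that wall is the mirror of $g=(ij)$. Choose $\tau^0$ with a wall on the same mirror, on the same side as $\tau$. Both $\tau^0\to\tau\to g\tau$ and $\tau^0\to g\tau^0\to g\tau$ give minimal galleries. Hence $T_{\tau^0\to\tau}$ intertwines the operators $\sigma\delta$ at its two ends. It also intertwines the operators $\delta$, and therefore the reflections $s=\sigma-r(c+\hbar)/\delta$. So $s_kQ_\tau=Q_\tau$. The operators we have checked generate the algebra.

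**Each $Q_\tau$ is cyclic.** Choose $\tau^0$ so that the coordinates $p_i$ of each colour are very close to a generic point of $(0,1)$. Then $M_{\tau^0}$ is a module of dimension $|G|$ over the degenerate affine Hecke algebra of $G$, with a single $G$-fixed generalized weight.

Kato's theorem says that the module induced from such a weight is irreducible, of dimension $|G|$ [Kl, §4.3]. So there is only one module with these properties. The coinvariant algebra, with its Demazure–Lusztig action, is such a module. Thus $M_{\tau^0}$ is cyclic over $\mathbb C[\xi]$. By Nakayama's lemma $\hat M_{\tau^0}$ is cyclic, and so is every $Q_\tau$.

**$Q=\hat M$.** Let $\tau^*\subset\Omega$ be an alcove with $\mu=0$, so that $p_j$ is close to $-j$. Then $Z(p)=\{1\}$, and $f_*=f_{\tau^*}$ generates $\hat M$. This alcove is on the $-$ side of exactly $D$ hard hyperplanes: those $p_j=p_i-1$ with $j>i+1$, and those $p_j=0$ with $j>0$. For each of them, $\hat\ell$ has $\hbar$-order one at $\gamma=1$.

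Take $\tau^0$ with the same spectator alcove and with $1>p_0>\dots>p_{m-1}>0$. No mirror separates $\tau^*$ from $\tau^0$. By (F2), $T_{\tau^*\to\tau^0}f_*$ is a unit multiple of $f_{\tau^0}$, so $f_{\tau^0}\in\hat M$. By Lemma 2.1,
$$T_{\tau^0\to\tau^*}f_{\tau^0}=(\text{unit})\,\hbar^Df_* .$$

Write $f_{\tau^0}=gv$, where $v$ generates $\hat M_{\tau^0}$. The function $g$ on $G$ is supported at $1$, so (2) shows that $\hbar^D$ divides $g(1)$. The left side above is $g(1)T_{\tau^0\to\tau^*}v$, and $T_{\tau^0\to\tau^*}v\in Rf_*$. Hence $T_{\tau^0\to\tau^*}v$ is a unit multiple of $f_*$, and $Q=\hat M$.

Thus $\hat M_\tau$ is cyclic and faithful over $\hat A_p$. Central alcoves lie on the $+$ side of every hard hyperplane, so the equality $TQ_\tau=Q_{\tau'}$ gives the surjectivity. ∎

Reducing modulo $\hbar$ gives $M_\tau\cong A_p$. So a $\mathfrak t$-submodule of $M(\lambda)$ is a collection of subspaces $J_\tau M_\tau$, for unique ideals $J_\tau\supseteq I_p$ satisfying (A1). It is an $\mathbb H$-submodule exactly when it is stable under all non-mirror crossings and under $s_k$ at mirrors. We take these conditions in turn.

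* At a hyperplane as in Lemma 2.1(4), stability means $J_\tau=J_{\tau'}$. So $J_\tau$ depends only on the chamber and the vertex of $\Gamma'$.
* At a spectator hyperplane, it means $J(v)\subseteq J(v')$ for edges $v\to v'$.
* At a hard or red hyperplane, the map $M_+\to M_-$ is onto and the round trip is a unit times $\ell$. So $J_+M_+$ maps onto $J_+M_-$, and $J_-M_-$ maps onto $\ell J_-M_+$. Stability is (A2).
* At a mirror, $s_kg=((ij)g)s_k+c'\partial_{ij}g$ for $g\in\mathbb C[\xi]$, where $c'=\pm c$. If $v$ generates $M_\tau$, so does one of $v\pm s_kv$, since $A_p$ is local. We may therefore assume $s_kv=\pm v$. Then
$$s_k(gv)=\pm gv+\big(c'\mp(\xi_i-\xi_j)\big)(\partial_{ij}g)v .$$
The first factor in the last term is a unit, so stability is (A3).

This proves Theorem 1. ∎

## 4. A spanning lemma and the proof of Theorem 3

From now on $M(\lambda)=P$ and $m=n$. This loses nothing in studying $\mathcal J$.

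The space $\bigoplus A_p$, summed over chambers, carries the projections to its summands, the actions of $\mathbb C[\xi]$ and $G$, and the following maps between adjacent chambers:

* at a hard or red hyperplane, multiplication by $1$ from $+$ to $-$ and by $\ell$ from $-$ to $+$;
* at a mirror, $\partial_{ij}$ from the side $p_i>p_j$ to the other side.

These are well defined because the family $(I_p)$, which corresponds to the zero submodule, is admissible. The lattice $\mathcal J$ is the lattice of subspaces stable under all these operators. Composing crossing maps assigns an operator $O_{\mathbf g}$ to each gallery $\mathbf g$ of chambers.

**Lemma 4.1.** *Choose one minimal gallery for each ordered pair of chambers. The algebra generated by the above operators is spanned by the products $h\,O_{\mathbf g}\gamma$, with $h\in\mathbb C[\xi]$, $\gamma\in G$, and $\mathbf g$ a chosen gallery.*

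*Proof.* We induct on gallery length, working modulo terms with shorter galleries. Elements of $G$ can be moved to the right. By the Leibniz rule, polynomials commute with crossings modulo shorter terms. Crossing a wall and returning gives $\ell$ or $0$.

The two ways half-way around a face of codimension two also agree modulo shorter terms. There are three cases.

* If no mirror contains the face, both are multiplication by the same polynomial.
* If exactly one mirror does, both consist of the same $\partial_{ij}$ and the same linear factors, in different orders.
* Otherwise only mirrors contain the face, and the commutation or braid relation for divided differences applies.

Any two minimal galleries with the same ends are connected by such moves [Sa]. A non-minimal gallery can be changed by such moves into one that backtracks: modify its longest minimal initial segment so that it ends by crossing the hyperplane about to be recrossed. The lemma follows. ∎

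**Proof of Theorem 3.** (a) If $c$ is not a positive rational, the spectrum is simple and [G1, Theorem 7.5] applies. If $e\ge n-1$, then $\dim A_p\le|G|\le2$. The ideals of each $A_p$ then form a finite chain, and $\mathcal J$ is a sublattice of the product of these chains.

(b) Fix $p\in(0,1)^n$ with generic coordinates. Choose $d$ so that between any two coordinates of the same colour $\rho$ there are at least $n$ numbers $\theta_\beta$ with $\rho_\beta=\rho$. This is possible for large $r$: for each $\beta\ne0$ we may prescribe $\rho_\beta$ freely, and then take any $\theta_\beta\in c^{-1}(\mathbb Z-\beta/r)-\rho_\beta$. In the example after Theorem 3, the $\theta_\beta$ are $\frac17,\dots,\frac67$, and $p=(\frac1{14},\frac12,\frac{13}{14})$ works.

Throughout the cube $(0,1)^n$ we have $Z=G$. So the ring attached to each chamber meeting the cube is the coinvariant algebra $A$ of $G$, in which $\xi_i^n=0$.

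Let $\gamma\ne1$. Then $(\gamma p)_i>p_i$ for some $i$. We can therefore choose a minimal gallery from $\gamma p$ to $p$ that begins by lowering the $i$th coordinate across $n$ red hyperplanes. This multiplies by $\xi_i^n=0$. By Lemma 4.1, every operator from $A_p$ to $A_p$ is multiplication by a polynomial.

It follows that the stable subspace generated by an ideal of $A_p$ meets $A_p$ in exactly that ideal. So intersection with $A_p$ is a surjective lattice homomorphism onto the ideals of $A$. If $\mathfrak m$ is the maximal ideal of $A$, then $\dim\mathfrak m/\mathfrak m^2=n-e\ge2$. Hence $A$ has uncountably many ideals. A countably generated lattice is countable, which gives the last assertion. ∎

## 5. Proof of Theorem 2

**Step 0: reductions.** If $\gamma\in Z(p)$, then $p_j+\gamma(j)>0$ for all $j$. So $A_p=0$ on both sides of an inactive red hyperplane, and such hyperplanes can be deleted.

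A chamber is a feasible system of strict difference inequalities among the $p_j$ and the constant $0$. Feasibility depends only on the signs of the weights of the simple cycles in the constraint graph. These weights have the form $\theta_i-\theta_j+k$ with $k\in\mathbb Z$, and $|k|\le m-1$ if $i\ne j$. For separated parameters, enlarging the gaps $\theta_i-\theta_{i-1}$ therefore does not change $\mathcal J$.

By changing $d$, we may thus assume that every linked $\beta\neq0$ is active and that the gaps are as large as we wish.

**Step 1: cluster points.** Call $p\in\mathbb R_{>0}^m$ a *cluster point* if its coordinates fall into groups (*clusters*) of diameter less than $1$, at mutual distances greater than $1$, with no $\theta_i$ between two coordinates of one cluster. Reading the cluster sizes and $\theta_1,\dots,\theta_L$ from left to right gives a word. Its parts cut $I$ into consecutive intervals.

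By definition, $Z(p)$ consists of the $\gamma$ that map each cluster onto its interval. If $Z(p)\ne\emptyset$, the word $\omega$ determines the chamber up to $G$. The ring $A_\omega=A_p$ is then a tensor product of coinvariant algebras, one for each colour in each cluster.

A coinvariant algebra is simple under polynomials and divided differences: a nonzero ideal contains the top degree, and divided differences take the top degree to the constants. So a stable subspace either contains $A_\omega$ or meets it in zero.

**Step 2: every composition factor $S$ of $P$ has a weight at a cluster point.** The standard modules form a basis of the Grothendieck group of category $\mathcal O$ [GGOR]. Write $[S]=\sum a_\nu[M(\nu)]$.

By (1), $M(\nu)$ can have the weight attached to a point $p$ only if all its nonempty components are linked. Index these components by $0,\dots,L$. The multiplicity of that weight is then the number of bijections $b\mapsto j(b)$ from the boxes of $\nu$ to $I$ such that:

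* $j(b)\equiv\rho_i+\mathrm{ct}(b)$ for $b\in\nu^i$;
* the point $\tau_b=rc\,(p_{j(b)}-\theta_i+\mathrm{ct}(b))$ lies in the cone for $\nu$.

For a cluster point, the second condition says that clusters move weakly right along rows and strictly right down columns, and that $\nu^i$ uses only clusters to the right of $\theta_i$.

Write $\nu$ as the sequence $(\nu^0_1,\dots,\nu^0_m,\nu^1_1,\dots,\nu^L_m)$. Among the $\nu$ with $a_\nu\neq0$ for which $M(\nu)$ has a weight attached to some point $p$, take the lexicographically largest. Form a cluster point with one cluster for each nonempty row of $\nu$, having the colours of that row. Place the clusters for $\nu^i$ in order, to the right of $\theta_i$ and before the next $\theta$.

The weight of this point occurs in $M(\nu)$. If it occurs in $M(\tilde\nu)$, the boxes sent to the clusters of the first $k$ rows of $\nu$ lie in the first $k$ rows of $\tilde\nu$, for every $k$. So $\tilde\nu$ dominates $\nu$. By the choice of $\nu$, no other term contributes, and the weight occurs in $S$.

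Consequently a submodule is determined by the set of words $\omega$ for which it contains $A_\omega$.

**Step 3: elementary moves.** We compute four operators between cluster points.

*Splitting a cluster* crosses hard hyperplanes from $+$ to $-$. The operator is nonzero.

*Moving a cluster to the right past $\theta_i$* crosses red hyperplanes from $+$ to $-$. The operator is nonzero.

*Moving a cluster to the left past $\theta_i$* multiplies by the product of its $\xi_j$ of colour $\rho_i$. This product is invariant, so the operator is nonzero exactly when the cluster has no element of colour $\rho_i$.

*Merging adjacent clusters* of sizes $N$ (left) and $N'$ (right) multiplies by the top-degree form of
$$\varepsilon=\prod(\xi_j-\xi_i-1)\qquad(j\text{ left},\ i\text{ right},\ j\equiv i+1).$$
Let the clusters have $N_k$ and $N'_k$ elements of colour $k$, and put $D'=\sum_kN_kN'_k$. If their intervals are $[s,s+N)$ and $[s+N,s+N+N')$, then
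$$\deg\varepsilon-D'=\sum_kN_k(N'_{k-1}-N'_k)=N_{s+N+N'}-N_{s+N}=\Big\lfloor\frac{N+N'}e\Big\rfloor-\Big\lfloor\frac{N'}e\Big\rfloor-\Big\lfloor\frac Ne\Big\rfloor .$$
Call this number, which is $0$ or $1$, the *carry*. Let $G'$ be the group of colour-preserving permutations within the two clusters. It fixes $\varepsilon$.

The $G'$-invariants in the coinvariant algebra of the merged cluster vanish above degree $D'$, since they form the cohomology of a product of Grassmannians of dimension $D'$. So a merge with carry $1$ is zero.

On the merged set $Z$, the function $\varepsilon$ is a nonzero multiple of the indicator of the split set $Z$. Its product with the Vandermonde polynomial of $G'$ therefore has nonzero alternating sum over the group of the merged cluster. By (2) for that group, this function has degree at least $D'$. So a merge with carry $0$ is nonzero.

Call a move *allowed* if its operator is nonzero.

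**Claim.** $A_\omega$ generates $A_{\omega'}$ if and only if allowed moves lead from $\omega$ to $\omega'$.

Sufficiency follows from Step 1. For necessity, join any two cluster points $p,p'$ as follows.

1. Reorder the elements of each cluster of $p$ according to $p'$.
2. Split each cluster according to the clusters of $p'$.
3. Sort the resulting pieces and the bars by adjacent transpositions, exchanging only those whose destinations are in the opposite order. Two pieces are exchanged by merging, reordering and splitting.
4. Merge the pieces with a common destination, and reorder within clusters.

No hyperplane is crossed twice, so this gallery is minimal. Its operator vanishes unless all its moves are allowed. Lemma 4.1 now proves the claim.

Thus $\mathcal J$ is the lattice of sets of words that are closed under allowed moves.

**Step 4: allowed moves lead from $\omega$ to $\omega'$ if and only if $\varphi(\omega')\le\varphi(\omega)$.**

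A split with carry $1$ lowers $C_j$ by one and raises $B_i$ by one, for the bars to its right. Since $i\le j$, no $\varphi_{ij}$ increases. Moving a part to the right past bar $i$ increases neither $C_i$ nor $B_i$. The other allowed moves preserve all $B_i$ and $C_j$. This proves necessity.

For sufficiency, note that splits and merges with carry $0$ are mutually inverse allowed moves. They reduce any word to parts $e$ and $1$, and they let us reorder these parts freely between bars. If $e=1$, regard all parts as $e$'s. In this form there are $C_i$ parts $e$ and, say, $O_i$ parts $1$ to the left of bar $i$, and
$$B_i=\#\{0\le j<O_i:j\equiv\rho_i\}.$$

Suppose $\varphi(\omega')\le\varphi(\omega)$, and use primes for the statistics of $\omega'$. Put $C_0=\eta_0=0$ and
$$\eta_i=\min_{j\ge i}(C_j-C'_j)\qquad(1\le i\le L+1).$$
The inequalities for $\varphi_{0j}$ give $\eta_1\ge0$, and those for $\varphi_{ij}$ give $\eta_i\ge B'_i-B_i$. Since $C'$ is nonnegative and non-decreasing, we also have $0\le\eta_i-\eta_{i-1}\le C_i-C_{i-1}$.

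Between bars $i-1$ and $i$, split $\eta_i-\eta_{i-1}$ of the parts $e$ into $1$'s. The statistics become $C_i-\eta_i\ge C_i'$, with equality for $i=L+1$, and $B_i+\eta_i\ge B_i'$. Move parts $e$ to the right until $C=C'$.

Next move $1$'s to the right until each $O_i$ has become $\min(O_i,O_i')$. Now $B=B'$. Finally move $1$'s to the left until $O=O'$. These last moves do not change any $B_i$, so they are allowed.

Hence $\mathcal J$ is the lattice of down-sets of $\Pi$, and Theorem 1 gives the description for $M(\lambda)$. Every closed subset of $\Pi\times\Gamma'$ is a union of products of a principal down-set with a closed subset of $\Gamma'$. This gives the assertion about generators. ∎

## 6. Proof of Theorem 4

Let $\tau\subset\Omega$ be the alcove of $\mu$, and put $q=\lfloor n/e\rfloor$. Let $E(p)$ and $W(p)$ be the first and second cardinalities in the theorem. Let $V(p)$ be the number of hard hyperplanes having $p$ on the $-$ side. Define
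$$h(p)=D-V+W-E,\qquad F=D-V+q-\mathrm{cyc}(p).$$
The number $F$ is unchanged when $p$ is replaced by $\gamma p$. We must show that the pole order is $F-h(p)$.

Let $v=\sum_{\gamma\in Z(p)}v_\gamma f_{\gamma\tau}$ generate $\hat M_\tau$.

**Step 1: $\mathrm{ord}_\hbar\, v_\gamma=-h(\gamma p)$.** Replacing $\tau$ by $\gamma\tau$, we may take $\gamma=1$. A minimal gallery from $\tau^*$ to $\tau$ crosses $E$ mirrors, $W$ hard hyperplanes from $+$ to $-$, and $D+W-V$ hard hyperplanes from $-$ to $+$.

By (F2), $T_{\tau^*\to\tau}f_*$ is a unit multiple of $\hbar^Ef_\tau$. By Proposition 3.1, each step sends a generator to a generator, except that a hard crossing from $-$ to $+$ sends it to $\hat\ell$ times a generator. Each such $\hat\ell$ has order one at $\gamma=1$. Comparing coefficients of $f_\tau$ gives $E=D+W-V+\mathrm{ord}_\hbar\, v_1$.

**Step 2: $h(\gamma p)\le F$ for $\gamma\in Z(p)$.** Again take $\gamma=1$. The assertion is $\mathrm{cyc}(p)\le q+E-W$.

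Let $\mathfrak x$ be the span of the matrix units $\mathbf e_i\mapsto\mathbf e_j$ for the arrows $i\to j$, and let $\mathcal N\subseteq\mathfrak x$ be the cone of nilpotent matrices. The matrices of $\mathrm{cyc}(p)$ disjoint cycles span a subspace meeting $\mathcal N$ only in $0$. Hence $\operatorname{codim}\mathcal N\ge\mathrm{cyc}(p)$.

Write $\mathfrak x=\mathfrak x^+\oplus\mathfrak x^-$, according as $j>i$ or $j\le i$. Then $\dim\mathfrak x^-=D+q-W$. The group $\mathsf B$ of invertible matrices sending each $\mathbf e_i$ into $\langle\mathbf e_j:j\equiv i,\ p_j\ge p_i\rangle$ preserves $\mathfrak x$ under conjugation, and $\mathsf B\cdot\mathfrak x^+\subseteq\mathcal N$.

Since $\tau\subset\Omega$, the shift $x_0:\mathbf e_i\mapsto\mathbf e_{i+1}$ lies in $\mathfrak x^+$. The strictly index-lowering part of $\operatorname{Lie}\mathsf B$ has dimension $D-E$. The map $\operatorname{ad}x_0$ sends it into $\mathfrak x^-$, injectively because the centralizer of $x_0$ is $\mathbb C[x_0]$. Differentiating $\mathsf B\times\mathfrak x^+\to\mathcal N$ at $(1,x_0)$ therefore gives
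$$\operatorname{codim}\mathcal N\le(D+q-W)-(D-E)=q+E-W.$$

**Step 3: every function on $Z(p)$ has degree at most $F$.** Write the basis vectors of (F4) as $g_\gamma v$, with $g_\gamma\in\hat A_p$. The functions $g_\gamma$ are triangular, with $g_\gamma(\gamma)=1/v_\gamma$. By Step 1, the coefficients of $\hbar^{h(\gamma p)}$ in the $g_\gamma$ form a triangular basis of the functions on $Z(p)$. By Step 2 they have degree at most $F$.

**Step 4: the indicator of a point of $Z(p)$ has degree at least $F$.** Let $\varepsilon(\gamma)$ be the product of the factors $\gamma(j)-\gamma(i)-1$ or $\gamma(j)$, over the $V$ hard hyperplanes having $p$ on the $-$ side. It is nonzero exactly on $Z(p)$. So it suffices to prove
$$\sum_{\gamma\in G}\mathrm{sgn}(\gamma)\,\varepsilon(\gamma)\,g(\gamma)=0\quad\text{for homogeneous }g\text{ of degree }k<F. \tag{3}$$

For $\alpha\in U=\mathbb C^q$, let $x_\alpha$ be multiplication by $z$ on
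$$\mathbb C[z]/(z^n+\alpha_1z^{n-e}+\dots+\alpha_qz^{n-qe}).$$
Identify this space with $\mathbb C^n$ by the basis $z^j$, graded by colour. Let $\mathcal F$ be the product of the complete flag varieties of the graded pieces. It has dimension $D$. Label the steps of each flag by the indices of that colour, in decreasing order of $p_i$, and let $\mathcal L_i$ be the corresponding line bundles.

Let $\mathbb C^\times$ act with weight $j$ on $z^j$ and weight $-le$ on $\alpha_l$. The fixed points of $\mathcal F\times U$ are indexed by $\gamma\in G$, with $\mathcal L_i$ of weight $\gamma(i)$.

On $\mathcal F\times U$ impose two conditions, written in a basis adapted to the flags: the matrix of $x_\alpha$ lies in $\mathfrak x$, and the vector $1$ lies in the span of the basis vectors with $p_j>0$. These conditions are the vanishing of an equivariant section of a vector bundle $\mathcal E$ of rank $V$. This bundle is filtered by one line bundle for each factor of $\varepsilon$, namely $\mathrm{Hom}(\mathcal L_i,\mathcal L_j)$ twisted by weight $-1$, or $\mathcal L_j$. Its Euler class at $\gamma$ is $\hbar^V\varepsilon(\gamma)$.

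At a zero of the section, $\alpha_l=0$ for $l>\mathrm{cyc}(p)$. Indeed, if $\alpha_l\ne0$, some principal minor of size $le$ of a matrix in $\mathfrak x$ is nonzero. So some set of $le$ vertices is covered by disjoint directed cycles, and it has $l$ vertices of each colour. Order these by $p$. One of the $s$ largest vertices of a colour has its successor at or below the $s$th largest of the next colour. Hence there is an arrow from the $s$th largest vertex of each colour to the $s$th largest of the next. These arrows give $l$ disjoint cycles of length $e$.

Now push $g(c_1(\mathcal L_i))\,\mathrm{eu}(\mathcal E)$ forward to $H^*_{\mathbb C^\times}(U)=\mathbb C[\hbar]$. By localization, the result is a nonzero constant times $\hbar^{k+V-D}$ times the sum in (3). By the previous paragraph, it vanishes on the complement of a linear subspace of codimension $q-\mathrm{cyc}(p)$. So it is divisible by $\hbar^{q-\mathrm{cyc}(p)}$. For $k<F$ it must be zero, which proves (3).

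**Conclusion.** The indicator of $1\in Z(p)$ has degree exactly $F$. Since $\hat M_\tau=\hat A_pv$,
$$\hat M_\tau\cap\mathbb C((\hbar))f_\mu=R\,\hbar^Fv_1f_\mu=R\,\hbar^{F-h(p)}f_\mu .$$
So the pole order is $F-h(p)=q-\mathrm{cyc}(p)+E-W$. ∎
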